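# A nonlinear Sudakov logarithm for color-octet quarkonium production in the small-$x$ formalism

Claude

*Autonomous unpublished manuscript*

**Abstract.** We resum the logarithms of $M/P_\perp$ for forward quarkonium production in proton-nucleus collisions, in the small-$x$ formalism with NRQCD. In the color-octet channels, the usual product of a Sudakov factor and a small-$x$ gluon distribution misses a single logarithm that multiplies a new Wilson line correlator. We compute this term at one loop for an arbitrary target and finite $N_c$. We resum it with a Langevin equation, which closes at large $N_c$ into the Balitsky-Kovchegov equation and two linear equations. For a Gaussian target we obtain its coefficient in closed form.

## 1 Introduction

Forward quarkonium production in proton-nucleus (p$A$) collisions probes gluon saturation because its transverse momentum $P_\perp$ is sensitive to the saturation scale $Q_s$. The leading order (LO) cross section is known in the small-$x$ formalism with Non-Relativistic QCD (NRQCD) [1–3]. Its energy dependence follows from the JIMWLK or Balitsky-Kovchegov (BK) equation [4].

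When the quarkonium mass $M$ is much larger than $P_\perp$, Sudakov logarithms must also be resummed. Watanabe's review [1], following Ref. [5], does this in the Color Evaporation Model. The LO correlator is multiplied in coordinate space by the Collins-Soper-Sterman (CSS) factor of a dilute target [6], including its single logarithms. The NRQCD calculation is left open there.

This multiplicative form was established for the double logarithms by Mueller, Xiao and Yuan [7]. Single logarithms have been derived when color flows on only one side of the nucleus, as in Higgs production [7,8] and dijet production in deep inelastic scattering [9,10]. The same form has been proposed for the dipole gluon distribution [11] and is used in current calculations of heavy quark pairs [12]. However, a color-octet pair has color flow both before and after the nucleus, and such processes violate transverse momentum dependent factorization [13]. A recent review lists as open whether their LO small-$x$ factorization survives at one loop [14].

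The interference between initial-state and final-state radiation is also the origin of fully coherent energy loss [15]. Those studies compute the induced gluon spectrum. Here we need the recoil from these gluons, together with the virtual corrections.

This paper shows that the multiplicative form is incomplete at single-logarithmic accuracy and derives its replacement. The main results are the one-loop formula (16) and the resummed cross section (18). The first is an explicit calculation. The second follows by iterating it with strongly ordered gluons, as in the derivation of the JIMWLK equation.

Section 2 identifies the relevant gluons and Section 3 fixes the LO framework. Section 4 contains the one-loop calculation and Section 5 the resummation. Section 6 gives analytical results for a Gaussian target.

## 2 Time scales of soft gluons

We consider a projectile gluon with momentum $p^+$ and a nucleus that forms a shock wave at $x^+=0$. We assume
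$$\Lambda_{\rm QCD}\ll P_\perp\sim Q_s\ll M,\qquad x_A=Me^{-Y}/\sqrt s\ll1,$$
where $Y$ is the quarkonium rapidity. We also take $Q_s$ large compared with the binding energy, so that the bound state forms after the gluons considered below.

The pair is created over the time $2p^+/M^2$. A gluon with $k^+=\xi p^+$ and transverse momentum $k$ forms over the time $2\xi p^+/k^2$. It lies in the dead cone of the pair if $\xi>k/M$. This gives three regions:
$$\text{I: }\ \xi<\frac{k^2}{M^2},\qquad \text{II: }\ \frac{k^2}{M^2}<\xi<\frac kM,\qquad \text{III: }\ \xi>\frac kM. \tag{1}$$

Region I is the small-$x$ evolution down to $x_A$. Regions II and III are normally assigned to the Sudakov factor. But a gluon in region II can be emitted by the incoming gluon, scatter in the nucleus, and be absorbed by the outgoing octet. Its contribution therefore depends on the target.

With $b$ conjugate to $P_\perp$, we define
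$$\mu_b=\frac{c_0}{b},\quad c_0=2e^{-\gamma_E},\quad \eta=\ln\frac M{\mu_b},\quad \xi_A=\frac{\mu_b^2}{M^2},\quad \bar\alpha=\frac{\alpha_sN_c}{\pi}.$$
For $k\sim\mu_b$, region II has length $\eta$ in $\ln\xi$. We treat $bQ_s$ as of order one.

## 3 Quarkonium production at low $P_\perp$

### 3.1 Framework

We work in the gauge $A^+=0$. The fundamental and adjoint Wilson lines are $U$ and $W$, with $U^\dagger t^{e'}U=W^{e'e}t^e$. All positions below are transverse. We define
$$X_i=-i\partial_iU,\qquad \alpha_i=U^\dagger X_i .$$

Let the quark carry the momentum fraction $\zeta$, and let the pair have size $r\sim1/M$. The color matrix of the LO amplitude [2] is
$$U(x+(1-\zeta)r)\,t^aU^\dagger(x-\zeta r)-U(x)t^aU^\dagger(x)
\simeq ir^i\,U\Big(\tfrac12\{\alpha_i,t^a\}+(\tfrac12-\zeta)[\alpha_i,t^a]\Big)U^\dagger . \tag{2}$$
At leading power the pair thus absorbs one transverse gluon $\alpha_i$, as in the usual correlation limit [16].

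The selection rules are those of two on-shell gluons [17]. The $^3S_1$ and $^3P_1$ states decouple. The states $^1S_0$ and $^3P_{0,2}$ couple through the anticommutator, as singlets or as octets. We label these channels by $\kappa$. They include all the leading-power gluon fusion channels of $J/\psi$ and $\Upsilon$ production at the usual order in velocity.

For $\beta=\beta^ht^h$, the color amplitudes are
$$O[\beta]^{a}=\beta^a\quad\text{(singlet)},\qquad O[\beta]^{ca}=W^{cc'}d^{c'ah}\beta^h\quad\text{(octet)},\qquad O_i\equiv O[\alpha_i]. \tag{3}$$
Let $T^e$ be the adjoint generators. Let $T^e_\kappa$ be those of the pair, with Casimir $C_\kappa=0$ or $N_c$. Writing $O_0$ for $O$ with $W=1$, color conservation gives
$$T_\kappa^eO_0[\beta]-O_0[\beta]T^e=O_0\big[[t^e,\beta]\big],\qquad T^e_\kappa O_0T^e=\tfrac12C_\kappa O_0. \tag{4}$$
The second relation follows by applying the first twice.

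### 3.2 Wilson line correlators

We define $\Phi(x,y)=c_\kappa\,{\rm tr}[O_i^\dagger(y)O_i(x)]$ with $b=x-y$. The constant $c_\kappa$ is fixed by $\Phi(x,x)={\rm tr}\,\alpha_i\alpha_i$. The LO cross section is then
$$\frac{d\sigma}{dYd^2P_\perp}=\sum_\kappa\sigma_\kappa\,x_pG(x_p)\int\frac{d^2b}{(2\pi)^2}e^{-iP_\perp\cdot b}\int\frac{d^2x}{2\pi^2\alpha_s}\langle\Phi\rangle . \tag{5}$$
Here $x_p=Me^Y/\sqrt s$. The collinear cross section $\hat\sigma_\kappa=\sigma_\kappa M^2\delta(\hat s-M^2)$ includes the NRQCD matrix element [17].

At one loop we shall also meet
$$\Phi_z=c_\kappa W^{e'e}(z)\,{\rm tr}\big[O_i^\dagger(y)T_\kappa^{e'}O_i(x)T^e\big],\qquad \Psi=\frac{2\Phi_z-C_\kappa\Phi}{N_c}. \tag{6}$$
For a singlet, $\Psi=0$. For an octet, Eq. (4) shows that $\Psi$ vanishes at $z=x$, at $z=y$, and in the two-gluon exchange approximation.

## 4 One soft gluon in the shock wave

### 4.1 Real and virtual amplitudes

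Gluons with $\xi\ll1$ and $k\ll M$ do not resolve the pair. At leading power they couple to the gauge-covariant form of Eq. (2),
$$g\int dx^+e^{iM^2x^+/2p^+}\,[\infty,x^+]_\kappa\;O_0[F_{i+}(x^+,x)]\;[x^+,-\infty]_{\rm adj}. \tag{7}$$
The outgoing gauge link follows the massive pair. In the classical shock wave, Eq. (7) reduces to $O_i(x)$.

An outgoing gluon with transverse momentum $q$ and polarization $j$ has $A^i=\delta^{ij}$ and $A^-=q^j/k^+$, times $\exp(iq^2x^+/2k^+-iq\cdot x)$. Hence
$$F_{i+}=\partial_iA^-+\partial_+A^i\ \to\ \frac{i}{2k^+}\,(q^2\delta^{ij}-2q^iq^j).$$
Each vertex is integrated over the half line $x^+<0$ or $x^+>0$. We then Fourier transform to the gluon position $z$. We use the notation
$$H^{ij}(m^2)=\frac{q^2\delta^{ij}-2q^iq^j}{q^2+m^2},\qquad u=z-x,\qquad K^j=\frac{u^j}{u^2},\qquad \partial_i=\frac{\partial}{\partial x^i}.$$

| Vertex | Momentum space | Position space |
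|---|---|---|
| Emission by the incoming gluon, $x^+<0$ | $2gq^j/q^2$ | $(ig/\pi)K^j$ |
| Emission by the pair, $x^+>0$ | $-2gq^j/(q^2+\xi^2M^2)$ | $-(ig/\pi)\varphi K^j$ |
| Absorption by the pair, $x^+>0$ | $2gq^j/(q^2+\xi^2M^2)$ | $-(ig/\pi)\varphi K^j$ |
| Emission from $F$, $x^+\lessgtr0$ | $\pm gH^{ij}(\xi M^2)$ | $\pm(g/\pi)\chi\,\partial_iK^j$ |
| Absorption by $F$, $x^+>0$ | $-gH^{ij}(-\xi M^2-i0)$ | $-(g/\pi)\bar\chi\,\partial_iK^j$ |

Emission is transformed with $e^{iq\cdot u}$ and absorption with $e^{-iq\cdot u}$. In terms of modified Bessel functions,
$$\varphi=sK_1(s)\big|_{s=\xi M|u|},\qquad \chi=\tfrac12s^2K_2(s)\big|_{s=\sqrt\xi M|u|}, \tag{8}$$
and $\bar\chi$ is $\chi$ continued to $s\to-is$. All three tend to one at small $s$. The functions $\chi$ and $\varphi$ produce the two boundaries in Eq. (1). The kernels involving $F$ agree with those known for a color singlet [7,10].

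A gluon that crosses the shock wave acquires the factor $W^{e'e}(z)$. The real amplitude is $(ig/\pi)\mathcal R$, where
$$\mathcal R^{je'}_i=K^j\big[W^{e'e}(z)O_iT^e-\varphi\,T_\kappa^{e'}O_i\big]-i\chi\,\partial_iK^j\,[W(z)-W(x)]^{e'e}\,O[t^e]. \tag{9}$$

The virtual amplitude has the integrand $(g^2/\pi^2)\mathcal V$. It contains the normalizations of the two external states and three exchanges across the shock wave:
$$\begin{aligned}\mathcal V_i={}&K^2\Big[\varphi\,W^{e'e}(z)T_\kappa^{e'}O_iT^e-\tfrac12(N_c+\varphi^2C_\kappa)O_i\Big]\\&-iK^j\partial_iK^j\,[W(z)-W(x)]^{e'e}\Big[\varphi\chi\,T^{e'}_\kappa O[t^e]+\bar\chi\,O[U^\dagger t^{e'}U]\,T^e\Big].\end{aligned}\tag{10}$$
Exchanges with $F$ that stay on one side of the shock wave vanish by rotational symmetry. So does the $W(x)$ term, which we have inserted for convenience. Short-distance singularities are regulated dimensionally in the momentum-space forms.

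The gluon phase space is $d\xi\,d^2z/(4\pi\xi)$, so
$$\delta\Phi=\frac{\alpha_s}{\pi^2}\int\frac{d\xi}{\xi}\int d^2z\;c_\kappa\,{\rm tr}\big[\mathcal R^\dagger(y)\mathcal R(x)+O^\dagger(y)\mathcal V(x)+\mathcal V^\dagger(y)O(x)\big]. \tag{11}$$

For $\xi\ll\xi_A$ we have $\varphi=\chi=\bar\chi=1$. The right and left color rotations of $U$, weighted with $K^j$, act on $O_i$ as
$$\mathsf R^eO_i=K^jO_iT^e-i\partial_iK^jO[t^e],\qquad \mathsf L^{e}O_i=K^jT^e_\kappa O_i-i\partial_iK^jO[U^\dagger t^eU].$$
Then $\mathcal R=(W(z)\mathsf R-\mathsf L)O$ and $\mathcal V=(W(z)\mathsf L\mathsf R-\tfrac12\mathsf R^2-\tfrac12\mathsf L^2)O$, up to terms that integrate to zero. Region I therefore reproduces the JIMWLK Hamiltonian.

### 4.2 Logarithms at one loop

We call the terms containing $\chi$ or $\bar\chi$ vertex terms, and the others line terms. Let
$$J=K_x-K_y,\qquad J'=\varphi_xK_x-\varphi_yK_y,\qquad J^2=\frac{b^2}{(x-z)^2(z-y)^2},$$
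where the subscript gives the position of the source. The real line terms in Eq. (11) are
$$K_x\cdot K_y\big[(N_c+\varphi_x\varphi_yC_\kappa)\Phi-(\varphi_x+\varphi_y)\Phi_z\big].$$
Adding the virtual line terms and using Eq. (6), we obtain
$$-\frac{N_c}2J^2\,\Phi+\frac{C_\kappa}2J'\cdot(J-J')\,\Phi+\frac{N_c}2J\cdot J'\,\Psi. \tag{12}$$

Now take $\xi\gg\xi_A$. For $q^2\ll\xi M^2$ the kernel $H^{ij}$ expands in polynomials of $q$, so the vertex terms are local. We may therefore write
$$W(z)-W(x)\simeq iu^l\,W(x)\,\alpha_l^hT^h .$$
Each further gradient costs a power of $Q_s/(\sqrt\xi M)$. The real vertex terms vanish at this order. The factor from the conjugate amplitude is smooth at $z=x$, and $\partial H^{ij}/\partial q^l=0$ at $q=0$.

In the virtual vertex terms, Eq. (4) reduces the two color structures to $\frac12C_\kappa O_l$ and $(N_c-\frac12C_\kappa)O_l$. We can set $\varphi=1$ there, up to corrections that vanish with $\xi$. In $D$ transverse dimensions their coefficient is
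$$-\frac12\int d^Dq\,\frac{q^j}{q^2}\frac{\partial H^{ij}}{\partial q^l}
=\delta^{il}\int d^Dq\left[\frac1{q^2+m^2}-\frac{q^2/D}{(q^2+m^2)^2}\right]
=\frac{\delta^{il}}2\int\frac{d^Dq}{q^2+m^2},$$
with $m^2=\pm\xi M^2$. The last step is an integration by parts. The imaginary part cancels against the conjugate amplitude.

Combining this with the first term of Eq. (12), the ultraviolet divergence cancels and leaves
$$-N_c\int d^2q\left[\frac{1-\cos q\cdot b}{q^2}-\frac1{q^2+\xi M^2}\right]\Phi=-\pi N_c\ln\frac{\xi}{\xi_A}\;\Phi. \tag{13}$$

For the second term of Eq. (12), Parseval's identity gives
$$\int d^2z\,J'\cdot(J-J')=2\int d^2q\,\frac{(1-\cos q\cdot b)\,\xi^2M^2}{(q^2+\xi^2M^2)^2}=2\pi\big[1-\xi Mb\,K_1(\xi Mb)\big]. \tag{14}$$
Its integral over $d\xi/\xi$ up to $\xi=1$ is $2\pi\eta$, up to exponentially small terms.

For the third term we integrate over $\xi$ first:
$$\int_{\xi_A}^1\frac{d\xi}\xi\,\varphi=K_0(\xi_AM|u|)-K_0(M|u|)\simeq\eta+\ln\frac b{|u|}. \tag{15}$$
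The remaining $z$ integral converges at $z=x,y$ because $\Psi$ vanishes there. It converges at infinity because $J\cdot J'$ falls as $1/z^4$, up to a logarithm. The term $\ln(b/|u|)$ thus gives a finite result independent of $M$.

Finally, near $\xi\sim\xi_A$ we have $\varphi=1$, and the integrand depends on $M$ only through $\xi M^2$. The transition from region I to region II therefore adds only an $M$-independent term. If the target ensemble is specified at $x_0$, the $\xi$ integral starts at $\xi_Ax_A/x_0$. Collecting all terms,
$$\boxed{\;\delta\Phi=\ln\frac{x_0}{x_A}\,H_{\rm JIMWLK}\Phi+\Big(-2\bar\alpha\eta^2+\frac{C_\kappa}{N_c}\bar\alpha\eta\Big)\Phi+\frac{\bar\alpha\eta}{2\pi}\int d^2z\,J^2\,\Psi+O(\alpha_s).\;} \tag{16}$$
The remainder is independent of $M$ up to power corrections. No assumption about the target ensemble or about $N_c$ has been made.

The second term reproduces the known double logarithm and the known octet single logarithm [1,6]. **The third term is new, and it has the same order as the octet single logarithm.** It cannot be put into a target-independent Sudakov factor. Nor can it be removed by shifting $x_A$, since it vanishes for two-gluon exchange while $H_{\rm JIMWLK}\Phi$ does not.

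Collinear gluons with $\xi\sim1$ add no such term. In region III, $\varphi$ and $\chi$ vanish at distances of order $b$, and only the incoming parton radiates. The Wilson line of the unobserved parton then cancels against its conjugate. This leaves the DGLAP evolution of the projectile, as in the singlet case [7].

## 5 Quantum evolution in the Sudakov region

### 5.1 Finite $N_c$

We now sum the terms $(\bar\alpha\eta)^n$, using gluons with $k\sim\mu_b$ that are strongly ordered in $\xi$.

A gluon in region III leaves no Wilson line in the observable, so it only multiplies $\Phi$.

A gluon in region II has $\varphi=1$. The line terms of Eqs. (9) and (10) then rotate $O_i$ from the left and right exactly as they would rotate a Wilson line. This step leaves a factor $W(z)$ in the observable. The next gluon has smaller $\xi$ and a much shorter formation time. It sees $W(z)$ as an infinite light-like line and couples to it by the JIMWLK vertices. An exchange between $F$ and a line at a distance of order $b$ carries the denominator $q^2\pm\xi M^2$ and is power suppressed. The same step therefore repeats throughout region II.

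Gluons in region I act with the full JIMWLK Hamiltonian on all the resulting lines. They evolve the target to $x_A$.

In Langevin form [18], we start from the ensemble at $x_A$ with $X_i=-i\partial_iU$. We then evolve $U$ and $X_i$ as separate fields over the interval $\eta$. One step of size $\epsilon$ is
$$\begin{gathered}U\to V_LUV_R,\qquad X_i\to V_LX_iV_R,\\
V_R(x)=\exp\Big[\frac{i\sqrt{\epsilon\alpha_s}}\pi\int d^2z\,K_x^j\,\nu^j(z)\Big],\qquad
V_L(x)=\exp\Big[-\frac{i\sqrt{\epsilon\alpha_s}}\pi\int d^2z\,K^j_x\,(U\nu^jU^\dagger)(z)\Big].\end{gathered}\tag{17}$$
Here $\nu^j=\nu^{je}t^e$ is Gaussian white noise of unit variance. The noise average at order $\epsilon$ reproduces Eq. (12) with $J'=J$.

The Wilson line $U$ thus continues its JIMWLK evolution. The field $\alpha_i=U^\dagger X_i$ is only rotated, $\alpha_i\to V_R^\dagger\alpha_iV_R$. The derivatives of $V_L$ and $V_R$ that enter its small-$x$ evolution are the vertex terms, and these have switched off.

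For a singlet, Eq. (17) multiplies $\langle\Phi\rangle$ by $e^{-\eta\Gamma(b)}$, where
$$\Gamma(b)=\frac{\bar\alpha}{2\pi}\int d^2z\,J^2=\bar\alpha\ln(\Lambda^2b^2)+{\rm const}$$
and $\Lambda$ is an ultraviolet cutoff on the noise. The octet has the same divergence. Indeed, for short-wavelength noise $V_L=UV_R^\dagger U^\dagger$, so every $U$ is unchanged, while $\alpha_i(x)$ and $\alpha_i(y)$ rotate independently. The product $e^{\eta\Gamma(b)}\langle\Phi\rangle$ is therefore independent of $\Lambda$.

The removed factor is the one whose physical cutoff is supplied by Eq. (13), and it belongs to the CSS exponent. More generally, gluons with $k\gg\mu_b,Q_s$ only multiply the operator by a number. That number can be taken from the dilute case [6]. We obtain
$$\boxed{\begin{aligned}\frac{d\sigma}{dYd^2P_\perp}&=\sum_\kappa\sigma_\kappa\int\frac{d^2b}{(2\pi)^2}e^{-iP_\perp\cdot b}\;x_pG(x_p,\mu_b)\,e^{-S^\kappa_{\rm Sud}}\,\mathcal G_\kappa(b;x_A,\eta),\\
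\mathcal G_\kappa&=\frac{e^{\eta\Gamma(b)}}{2\pi^2\alpha_s(\mu_b)}\int d^2x\,\langle\Phi\rangle_{x_A,\eta}.\end{aligned}}\tag{18}$$
The average is over the process (17), with the coupling at $\mu_b$, and $\sigma_\kappa$ is evaluated at the scale $M$. The exponent is
$$S_{\rm Sud}^\kappa=\int_{\mu_b^2}^{M^2}\frac{d\mu^2}{\mu^2}\frac{\alpha_s(\mu)}\pi\left[N_c\Big(1+\frac{\alpha_s\mathcal K}{2\pi}\Big)\ln\frac{M^2}{\mu^2}-\frac{\beta_0+C_\kappa}2\right].$$
The coefficients $\beta_0=(11N_c-2n_f)/3$ and $\mathcal K=N_c(67/18-\pi^2/6)-5n_f/9$ are standard CSS inputs, which we have not rederived.

For a singlet, $\mathcal G_\kappa$ is independent of $\eta$, in agreement with Refs. [7,8]. For an octet, the multiplicative prescription amounts to setting $\eta=0$ in $\mathcal G_\kappa$.

### 5.2 Large $N_c$

For $A,B\in\{U,X_i\}$ we define $S_{AB}(x,y)={\rm tr}[A(x)B^\dagger(y)]/N_c$. Under Eq. (17), its rate of change is
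$$\frac{\alpha_s}{\pi^2}\int d^2z\,J^2\Big\{\frac1{N_c}{\rm tr}\big[t^eA(x)U^\dagger(z)t^eU(z)B^\dagger(y)\big]-C_FS_{AB}\Big\}.$$
The Fierz identity turns this into
$$\partial_\eta\langle S_{AB}(x,y)\rangle=\frac{\bar\alpha}{2\pi}\int d^2z\,J^2\,\big\langle S_{AU}(x,z)S_{UB}(z,y)-S_{AB}(x,y)\big\rangle. \tag{19}$$

The octet amplitude is $O_i^{ca}=2\,{\rm tr}[t^c(X_it^aU^\dagger+Ut^aX_i^\dagger)]$. Squaring it at large $N_c$ gives
$$\Phi=N_c\,{\rm Re}\big[S_{X_iX_i}(x,y)S_{UU}(y,x)+S_{X_iU}(x,y)S_{X_iU}(y,x)\big].$$

Averages of traces factorize in this limit. For a homogeneous, isotropic, $C$-even target, we write
$$\langle S_{UU}\rangle=S,\qquad \langle S_{X_iU}\rangle=\langle S_{UX_i}\rangle=i\,e^{-\eta\Gamma/2}\,p_i,\qquad \langle S_{X_iX_i}\rangle=e^{-\eta\Gamma}\,h,$$
with $p_i$ real and odd in $b$. Let $r_1=x-z$ and $r_2=z-y$, so that $e^{\eta[\Gamma(b)-\Gamma(r_1)]/2}=(b/r_1)^{\bar\alpha\eta}$. Equation (19) becomes
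$$\begin{aligned}
\partial_\eta S(b)&=\frac{\bar\alpha}{2\pi}\int d^2z\,J^2\big[S(r_1)S(r_2)-S(b)\big],\\
\partial_\eta p_i(b)&=\frac{\bar\alpha}{2\pi}\int d^2z\,J^2\Big[\Big(\frac b{r_1}\Big)^{\bar\alpha\eta}p_i(r_1)S(r_2)-\theta(r_1-r_2)\,p_i(b)\Big],\\
\partial_\eta h(b)&=-\frac{\bar\alpha}{2\pi}\int d^2z\,J^2\Big(\frac{b^2}{r_1r_2}\Big)^{\bar\alpha\eta}p_i(r_1)\,p_i(r_2).
\end{aligned}\tag{20}$$
The step function compares the two lengths. It replaces a factor $1/2$, using the symmetry of $J^2$ under $r_1\leftrightarrow r_2$. For a target of area $S_\perp$, the octet distribution and the initial conditions are
$$\mathcal G_8=\frac{N_cS_\perp}{2\pi^2\alpha_s}\,(hS+p_ip_i),\qquad (S,\,p_i,\,h)_{\eta=0}=(S,\,-\partial_iS,\,-\nabla^2S)_{x_A}. \tag{21}$$

The dipole amplitude at $x_A$ is the only input. If $1-S\sim r^{2\gamma}$ at small $r$, then $p_i\sim r^{2\gamma-1}$, and the angular average supplies one more power of $r$. Each order in $\bar\alpha\eta$ is then finite. The same power counting limits the resummed equations to $\bar\alpha\eta<2\gamma$.

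The first line of Eq. (20) is the BK equation. The dipole $S$ in Eq. (21) is therefore evaluated at
$$x_Ae^{-\eta}=\mu_b\,e^{-Y}/\sqrt s, \tag{22}$$
which does not depend on the quarkonium mass. Also, $h$ starts as the dipole gluon distribution. The last line of Eq. (20) is a nonlinear source for it, absent from the multiplicative form of Ref. [11].

## 6 Analytical results for a Gaussian target

### 6.1 The new correlator at any $N_c$

We take the local Gaussian ensemble [19]
$$g^2\langle A^{-a}(x^+,x)A^{-c}(y^+,y)\rangle=\delta^{ac}\delta(x^+-y^+)\lambda(x-y),$$
with the thickness scaled to one, and set $n(r)=\frac{N_c}2[\lambda(0)-\lambda(r)]$. We write $(D^e)^{ac}=d^{eac}$ and $C_d=(N_c^2-4)/N_c$. We need the standard identities
$$D^eT^e=0,\qquad {\rm tr}(T^aT^cD^e)=\tfrac12N_c\,d^{ace},\qquad {\rm tr}(D^aD^cT^e)=\tfrac i2C_d\,f^{ace}.$$

The correlator $\Phi$ describes two adjoint lines in a color singlet, each with an insertion $D^e\partial_iA^{-e}$. Contractions of an insertion with the lines vanish because $D^eT^e=0$. Contracting the two insertions gives
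$$\langle\Phi\rangle=2C_F\,e^{-2n(b)}\,\nabla^2n(b).$$

The correlator $\Phi_z$ describes three adjoint lines. They form two singlet states, $|f\rangle_{aa'e}=(T^e)^{aa'}$ and $|d\rangle_{aa'e}=(D^e)^{aa'}$, and $\Phi_z$ is the diagonal element in $|f\rangle$. In both states every pair of lines has $T\cdot T=-N_c/2$. Multiple scattering therefore gives the common factor $e^{-n-n_1-n_2}$, where $n=n(b)$ and $n_{1,2}=n(r_{1,2})$. The identities above imply
$$D_x\!\cdot\!D_y|f\rangle=\tfrac12C_d|f\rangle,\qquad D_y\!\cdot\!T_x|f\rangle=-\tfrac12N_c|d\rangle,\qquad D_x\!\cdot\!T_y|d\rangle=\tfrac12C_d|f\rangle .$$

Contracting the two insertions gives $(C_d/N_c)\nabla^2n$. Alternatively, each insertion contracts with the other two lines. Since $D_x\cdot T_z=-D_x\cdot T_y$ on singlets, and likewise at $y$, the two vertices are
$$-\frac{2i}{N_c}\,D_x\!\cdot\!T_y\,(\nabla n-\nabla n_1),\qquad \frac{2i}{N_c}\,D_y\!\cdot\!T_x\,(\nabla n-\nabla n_2).$$
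Their product has the same color factor in both time orderings. It equals $-(C_d/N_c)(\nabla n-\nabla n_1)\cdot(\nabla n-\nabla n_2)$. Hence, for any $N_c\ge3$,
$$\frac{\langle\Psi\rangle}{\langle\Phi\rangle}=e^{\,n-n_1-n_2}\left[1-\frac{(\nabla n-\nabla n_1)\cdot(\nabla n-\nabla n_2)}{\nabla^2n}\right]-1. \tag{23}$$

There are two checks. First, inserting $S=e^{-n}$ into Eqs. (20) and (21) at $\eta=0$ reproduces Eq. (23), by an independent large-$N_c$ route.

Second, let $b\to0$ with $\nabla^2n(b)$ logarithmically large, which corresponds to a hard exchange. Then $\langle\Psi\rangle/\langle\Phi\rangle\to e^{-2n(u)}-1$, and the real line terms give the induced spectrum
$$\xi\frac{dI}{d\xi}=\frac{\bar\alpha}\pi\int\frac{d^2u}{u^2}\,\varphi\,\big[1-e^{-2n(u)}\big]=\bar\alpha\Big\langle\ln\Big(1+\frac{\ell^2}{\xi^2M^2}\Big)\Big\rangle_\ell .$$
Here $\ell$ is distributed as the Fourier transform of $e^{-2n}$. This is the known spectrum of fully coherent radiation [15]. The gluons responsible for coherent energy loss thus lie at the upper end of the interval that generates the new logarithm.

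### 6.2 Size of the new logarithm

For the Golec-Biernat–Wüsthoff form $n=Q_s^2r^2/4$ [19], the $z$ integral can be done exactly. We set
$$\tau=Q_s^2b^2/8,\qquad w=4\big|z-\tfrac12(x+y)\big|^2/b^2,\qquad s=\tau(1-w).$$
Equation (23) becomes $e^s(1-s/2)-1$. The angular integration turns $J^2d^2z/2\pi$ into $2\,dw/|1-w^2|$. Therefore
$$\mathcal G_8(\eta)=\mathcal G_8(0)\big[1-\bar\alpha\eta\,\Delta(\tau)+\dots\big],\qquad \Delta=2I-\tau I',\qquad I(\tau)=\int_0^\infty dw\,\frac{1-e^{\tau(1-w)}}{|1-w^2|}.$$

Differentiating under the integral and splitting the range at $w=1$ gives $I'=e^{2\tau}[2E_1(2\tau)-E_1(\tau)]$. Integrating with $I(0)=0$ gives $I=\frac12I'+\ln2\tau+\gamma_E-\frac12{\rm Ei}(\tau)$. Thus
$$\Delta(\tau)=(1-\tau)\,e^{2\tau}\big[2E_1(2\tau)-E_1(\tau)\big]+2\ln2\tau+2\gamma_E-{\rm Ei}(\tau). \tag{24}$$

At small $\tau$, $\Delta\simeq\tau(2-\gamma_E-\ln4\tau)$. The new term therefore adds transverse momentum broadening, and the CSS result is recovered for $bQ_s\ll1$. In the saturation region, Eq. (24) gives
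$$\Delta(\tfrac14)\approx0.40,\qquad\Delta(\tfrac12)\approx0.54,\qquad\Delta(1)\approx0.65 .$$
The octet single logarithm in Eq. (16) changes from $\bar\alpha\eta$ to $\bar\alpha\eta(1-\Delta)$. At $b=2/Q_s$, about half of the term kept in Refs. [1,5] is cancelled.

## 7 Summary

We have derived the next-to-leading logarithmic $P_\perp$ spectrum for the leading-power NRQCD gluon fusion channels in p$A$ collisions. Singlet channels obey the usual multiplicative Sudakov formula. Octet channels contain an additional nonlinear logarithm, Eq. (16), so the LO correlator times a Sudakov factor does not describe them at one loop.

The cross section remains calculable from the same target ensemble. One continues the JIMWLK evolution of the Wilson lines over the interval $\ln(M/\mu_b)$, while the gluon absorbed in the hard process is only color rotated. At large $N_c$ this reduces to Eq. (20). The $^1S_0^{[8]}$ and $^3P_{0,2}^{[8]}$ channels still share one nuclear distribution, but it now depends on $M$ at fixed $x_A$.

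The result requires $Q_s\ll M$ and is therefore better suited to $\Upsilon$ than to $J/\psi$. We have not included the power-suppressed $^3S_1$ gluon channels, quark-antiquark annihilation, or the non-logarithmic $O(\alpha_s)$ terms. We have also not solved Eq. (20) numerically or compared with data.
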